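\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wE}{\widetilde{E}}
\begin{document}

\title{Short Proofs for Weakly Chained Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Plaut's criterion on metric spheres for a CAT(0) space to have weakly chained boundary and be semistable at infinity. The argument consists of one minimization and one induction on the radius, both carried out in the boundary, and needs no covering space theory or shape theory. We also give direct proofs of his theorems that a metric continuum is weakly chained exactly when it is pointed 1-movable, and that every metrizable weakly chained space has a uniform universal cover.
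\end{abstract}

\section{Introduction}

In this paper we reprove the main results of Plaut's paper \cite{P}. He introduced weakly chained spaces as a setting for covering space theory without local connectivity, and as a tool for showing that CAT(0) spaces are semistable at infinity. In \cite{P} the second application depends on the first and on theorems from shape theory. Here each result is proved from the definitions, which we now recall.

Let $E$ be a (symmetric) entourage in a uniform space $X$. An $E$\emph{-chain} is a finite sequence $\{x_0,\dots,x_n\}$ whose consecutive pairs lie in $E$. A \emph{basic move} turns one $E$-chain into another with the same endpoints by inserting or deleting a point; we identify $\{x\}$ with $\{x,x\}$. Chains related by finitely many basic moves are $E$\emph{-homotopic}. In a metric space we write $\eps$ in place of the entourage $E_\eps=\{(x,y):d(x,y)<\eps\}$. A statement holds for \emph{arbitrarily fine chains} if for each entourage $D$ it holds for some $D$-chain, and $X$ is \emph{chain connected} if any two points are joined by arbitrarily fine chains. For $F\subset E$, one says that $E$ is \emph{weakly $F$-chained} if for each $(x,y)\in F$ the chain $\{x,y\}$ is $E$-homotopic to arbitrarily fine chains. The space $X$ is \emph{weakly chained} if it is chain connected and each $E$ is weakly $F$-chained for some entourage $F\subset E$.

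A \emph{sink} in a metric space is a pair of distinct points at which the distance function has a local minimum, not necessarily strict. Below, balls are open and the sphere $\Sigma(t)=\{x:d(x_0,x)=t\}$ has the subspace metric.

\begin{theorem}[{\cite[Theorem 3]{P}}]\label{CAT}
Let $X$ be a proper, geodesically complete CAT(0) space with connected boundary, and let $x_0\in X$. Assume that $K>0$ and a positive function $\iota$ satisfy the following for all large $t$:
\begin{enumerate}
\item $\liminf_{s\to t^+}\iota(s)>0$;
\item whenever $(x,y)$ is a sink in $\Sigma(t)$ with $d(x,y)<\iota(t)$, some curve in $\Sigma(t)\cap B(x,K)\cap B(y,K)$ joins $x$ to $y$.
\end{enumerate}
Then $\partial X$ is weakly chained and $X$ is semistable at infinity.
\end{theorem}

Connectedness of $\partial X$ is left out of the statement in \cite{P} and is included when the theorem is restated in \cite[Theorem 1]{PCAT}. It is necessary, because $X=\mathbb{R}$ satisfies the other hypotheses. Remark \ref{disc} treats disconnected boundaries. The set written $X_t$ in \cite{P} is the sphere, as the proof there shows.

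Plaut's proof develops lean chains, refining maps, lifting of homotopies to inverse limits, and a theorem on inverse limits of weakly chained spaces. Semistability is then deduced from his covering theory and results of Brodskiy--Dydak--LaBuz--Mitra \cite{BDLM} and Geoghegan--Swenson \cite{GS}. We keep two of his ideas: minimizing a distance to find a sink, and continuous induction on the radius (\cite[Propositions 33 and 41]{P}). The simplification comes from working with chains of rays throughout, so that no homotopy has to be lifted, and from minimizing over the \emph{counterexamples}, which form a set that is both open and closed. Semistability follows by drawing chains of rays as geodesic polygons.

\begin{theorem}[{\cite[Remark 26]{P}, \cite{La2}}]\label{mov}
A metric continuum is weakly chained if and only if it is pointed 1-movable.
\end{theorem}

The proofs by Plaut and LaBuz construct generalized paths in the sense of Krasinkiewicz--Minc \cite{KM} and then quote \cite{BDLM}. We observe that ``weakly chained'' is a restatement of the Mittag-Leffler condition (Proposition \ref{ML}), so generalized paths are not needed. LaBuz had noted a parallel relation between local uniform joinability and the strong Mittag-Leffler condition (\cite{La1}).

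For the last result, fix a basepoint $\ast$. Following Berestovskii--Plaut \cite{BP}, let $X_E$ be the set of $E$-homotopy classes of $E$-chains starting at $\ast$, and $\pi_E(X)$ the group of classes of loops. Put $\wX=\varprojlim X_E$ and $\pi_U(X)=\varprojlim\pi_E(X)$, and let $\phi:\wX\to X$ be the endpoint map. A \emph{UU-cover} is a generalized regular covering map (see Section \ref{cover}) whose domain is weakly chained and has trivial $\pi_U$.

\begin{theorem}[{\cite[Theorem 5]{P}}]\label{UU}
For every metrizable weakly chained uniform space $X$, the map $\phi:\wX\to X$ is a UU-cover whose deck group is $\pi_U(X)$.
\end{theorem}

We start from a lemma of LaBuz \cite{La2}, which places such spaces within the covering theory of \cite{BDLM}. In place of that theory, or of the chain components and lifted metrics of \cite{P}, we show that all sufficiently fine loops in $\wX$ are null at any given scale. This one fact yields both that $\wX$ is weakly chained and that $\pi_U(\wX)$ is trivial.

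Section \ref{bdry}, which proves Theorem \ref{CAT}, depends only on Section \ref{back}.

\section{Background}\label{back}

Everything in this section is standard. A compact Hausdorff space has a unique uniform structure, and its chain components are its components. We write $[\alpha]_E$ for the $E$-homotopy class of $\alpha$, $\alpha\beta$ for $\alpha$ followed by $\beta$, and $\overline{\alpha}$ for the reversal. The $E$-homotopy classes form a groupoid. If $F\subset E$, an $F$-homotopy is an $E$-homotopy, so it suffices to test ``weakly chained'' on a basis of entourages $E$. If $E$ is weakly $F$-chained then, replacing one link at a time, every $F$-chain is $E$-homotopic to arbitrarily fine chains.

\begin{lemma}\label{small}
An $E$-chain $\{x_0,\dots,x_n\}$ with $(x_0,x_i)\in E$ for all $i$ is $E$-homotopic to $\{x_0,x_n\}$.
\end{lemma}

\begin{proof}
Delete $x_1,\dots,x_{n-1}$ in that order.
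\end{proof}

An inverse system of groups $G_i$ is \emph{Mittag-Leffler} if for each $i$ there is $j\geq i$ such that all $G_k$ with $k\geq j$ have the same image in $G_i$. This property is invariant under isomorphism of pro-groups (\cite[Chapter II]{MS}).

A continuum $X$ embedded in the Hilbert cube is \emph{pointed 1-movable} if the groups $\pi_1(U,\ast)$, as $U$ runs over the neighborhoods of $X$, form a Mittag-Leffler system (\cite[Chapter II]{MS}). A proper CAT(0) space with connected boundary, that is, with one end, is \emph{semistable at infinity} if the fundamental groups of the complements of compact sets, based along a proper ray, form a Mittag-Leffler system. The choice of ray does not matter (\cite[Section 16.1]{Ge}).

\section{Weakly chained spaces}

\begin{proposition}\label{ML}
A chain connected uniform space $X$ is weakly chained if and only if the system $\{\pi_E(X)\}$ is Mittag-Leffler.
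\end{proposition}

\begin{proof}
The Mittag-Leffler condition says that each $E$ contains an $F$ such that every $F$-loop at $\ast$ is $E$-homotopic to arbitrarily fine loops. This holds if $E$ is weakly $F$-chained. Conversely, assume it holds, and let $(x,y)\in F$ and $D\subset F$. Take $D$-chains $\alpha$ and $\beta$ from $\ast$ to $x$ and $y$. The $F$-loop $\alpha\{x,y\}\overline{\beta}$ is $E$-homotopic to a $D$-loop $\lambda$, so $\{x,y\}$ is $E$-homotopic to the $D$-chain $\overline{\alpha}\lambda\beta$.
\end{proof}

Theorem \ref{mov} now reduces to the classical comparison of the Vietoris and \v{C}ech constructions, which we include for completeness.

\medskip
\begin{proof}[Proof of Theorem \ref{mov}]
Embed $X$ in the convex Hilbert cube $Q\subset\ell^2$, use the metric of $\ell^2$, and let $U_\eps$ be the open $\eps$-neighborhood of $X$ in $Q$. By Proposition \ref{ML}, it is enough to show that $\{\pi_\eps(X)\}$ and $\{\pi_1(U_\eps)\}$ are isomorphic pro-groups.

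Joining consecutive points by segments defines $p:\pi_\eps(X)\to\pi_1(U_\eps)$, because the triangle of a basic move lies in the $\eps$-ball about any of its vertices. For $z\in Q$ choose a nearest point $\nu(z)\in X$. Given a loop in $U_\eps$, cut it into arcs of diameter less than $\eps$ and apply $\nu$ to the division points. The result is a $3\eps$-loop. Adding a division point is a basic move, and crossing one cell of a fine grid on a homotopy is achieved by basic moves. So we obtain a homomorphism $q:\pi_1(U_\eps)\to\pi_{3\eps}(X)$.

Both $p$ and $q$ commute with the bonding maps. Cutting a polygon at its vertices shows that $qp$ is a bonding map. So is $pq$: an arc from $z$ to $w$ as above and the segments $[z,\nu(z)]$, $[\nu(z),\nu(w)]$, $[\nu(w),w]$ all lie in the convex set $B(\nu(z),3\eps)\subset U_{3\eps}$.
\end{proof}

\section{Boundaries of CAT(0) spaces}\label{bdry}

Assume the hypotheses of Theorem \ref{CAT}, and fix $R>K$ such that (1) and (2) hold for all $t\geq R$. Replacing $\iota$ by $\min\{\iota,K\}$, we may assume $\iota\leq K$.

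We regard $\partial X$ as the compact space of unit speed geodesic rays from $x_0$. Its topology is defined by the pseudometrics $d_t(\xi,\eta)=d(\xi(t),\eta(t))$; see \cite[Chapter II.8]{BH}. By geodesic completeness, every point of $\Sigma(t)$ is $\xi(t)$ for some $\xi\in\partial X$. The CAT(0) inequality and the triangle inequality give
\begin{equation}\label{ineq}
d_s\leq\frac{s}{t}\,d_t\qquad\text{and}\qquad d_t\leq d_s+2(t-s)\qquad(0<s\leq t).
\end{equation}
By the first inequality, the sets $V_t=\{(\xi,\eta):d_t(\xi,\eta)<K\}$ decrease as $t$ grows and form a basis of entourages. A \emph{$(t,\tau)$-chain} is a chain in $\partial X$ whose consecutive rays satisfy $d_t<\tau$.

\begin{lemma}\label{sink}
If $t\geq R$ and $0<\tau\leq K$, then every $(t,\iota(t))$-chain is $V_t$-homotopic to a $(t,\tau)$-chain.
\end{lemma}

\begin{proof}
Call $(\xi,\eta)\in V_t$ \emph{bad} if $\{\xi,\eta\}$ is not $V_t$-homotopic to a $(t,\tau)$-chain. We must show that no bad pair has $d_t<\iota(t)$.

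Badness is locally constant on $V_t$ with respect to $d_t$. Indeed, if $d_t(\xi,\xi')$ and $d_t(\eta,\eta')$ are less than $\tau$ and small enough, then any two of the four rays form a pair in $V_t$. By Lemma \ref{small}, $\{\xi,\eta\}$ is then $V_t$-homotopic to $\{\xi,\xi',\eta',\eta\}$, and $\{\xi',\eta'\}$ to $\{\xi',\xi,\eta,\eta'\}$. So both pairs are bad or neither is.

Suppose some bad pair has $d_t=c<\iota(t)$. The bad pairs with $d_t\leq c$ form a compact set, so there is a bad pair $(\xi,\eta)$ with $d_t$ least. Put $x=\xi(t)$ and $y=\eta(t)$; badness forces $d(x,y)\geq\tau>0$. Every pair in $\Sigma(t)$ close enough to $(x,y)$ extends to a pair of rays, which is bad and therefore has $d_t\geq d(x,y)$. Thus $(x,y)$ is a sink.

By (2), a curve in $\Sigma(t)\cap B(x,K)$ joins $x$ to $y$. Take a $\tau$-chain along it and extend its points to rays, using $\xi$ and $\eta$ at the ends. This is a $(t,\tau)$-chain, and by Lemma \ref{small} it is $V_t$-homotopic to $\{\xi,\eta\}$, a contradiction.
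\end{proof}

\begin{proposition}\label{push}
If $r\geq R$, then every $(r,\iota(r))$-chain $\alpha$ is $V_r$-homotopic to $V_t$-chains for arbitrarily large $t$.
\end{proposition}

\begin{proof}
Let $S$ be the set of $t\geq r$ such that $\alpha$ is $V_r$-homotopic to a $(t,\iota(t))$-chain. Then $r\in S$, and since $\iota\leq K$ it suffices to show that $S$ is unbounded. We claim that
\begin{equation}\label{step}
s\in S\ \text{ and }\ 0\leq2(t-s)<\iota(t)\quad\Longrightarrow\quad t\in S.
\end{equation}
Put $\tau=\iota(t)-2(t-s)$. By Lemma \ref{sink} at radius $s$, and because $V_s\subset V_r$, the chain $\alpha$ is $V_r$-homotopic to an $(s,\tau)$-chain. By (\ref{ineq}) this is a $(t,\iota(t))$-chain, which proves the claim.

Suppose $T=\sup S$ is finite. Since $\iota(T)>0$, (\ref{step}) gives $T\in S$. By hypothesis (1), $2(t-T)<\iota(t)$ for $t$ slightly larger than $T$. Then (\ref{step}) gives $t\in S$, a contradiction.
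\end{proof}

\begin{proof}[Proof of Theorem \ref{CAT}]
Proposition \ref{push} says that for $r\geq R$, $V_r$ is weakly $F$-chained for the entourage $F=\{d_r<\iota(r)\}$. As $\partial X$ is connected, it is weakly chained.

For semistability, fix a base ray $\omega\in\partial X$ and put $C_r=\{x:d(x_0,x)\geq r\}$. For $s\geq R$ and a $V_s$-loop $\beta=\{\xi_0,\dots,\xi_n\}$ at $\omega$, let $P_s(\beta)$ be the geodesic polygon with vertices $\xi_i(s)$. A ball of radius $K$ centered on $\Sigma(s)$ is convex, hence contractible, and lies in $C_{s-K}$. So $P_s(\beta)$ lies in $C_{s-K}$, and a basic move on $\beta$ does not change its homotopy class there.

Let $r\geq R$ and let $\lambda$ be a loop in $C_r$ at $\omega(r)$. Deform it radially into $\Sigma(r)$, cut it into arcs of diameter less than $\iota(r)$, and extend the division points to rays, using $\omega$ at the ends. This gives an $(r,\iota(r))$-loop $\alpha$. Each arc lies with its chord in one of the above balls, so $\lambda$ is homotopic to $P_r(\alpha)$ in $C_{r-K}$. By Proposition \ref{push}, $P_r(\alpha)$ is homotopic in $C_{r-K}$ to $P_r(\beta)$, where $\beta$ is a $V_t$-loop and $t\geq r$ is as large as we like. The polygons $P_s(\beta)$, $r\leq s\leq t$, form a homotopy in $C_{r-K}$ that moves the basepoint along $\omega$ and ends in $C_{t-K}$. Hence the image of $\pi_1(C_r)$ in $\pi_1(C_{r-K})$ lies in the image of $\pi_1(C_u)$ for every $u\geq r$. This is the Mittag-Leffler condition.
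\end{proof}

\begin{remark}\label{disc}
\upshape Connectedness of $\partial X$ was used only to obtain chain connectedness. Without it, Proposition \ref{push} shows that rays with $d_R<\iota(R)$ lie in the same component, so $\partial X$ has finitely many components. For large $r$ no $V_r$-chain leaves a component, so each component is weakly chained. The semistability argument applies unchanged to every base ray $\omega$.
\end{remark}

\section{Properties of $\phi:\wX\to X$}\label{cover}

In the terminology of \cite{Pq} and \cite{P}, a \emph{generalized regular covering map} with \emph{deck group} $G$ is the quotient map $Y\to Y/G$ of a uniform space by a complete group $G$ of uniform homeomorphisms that acts isomorphically and prodiscretely. Completeness refers to uniform convergence. \emph{Isomorphically} means that $Y$ has a basis of $G$-invariant entourages. \emph{Prodiscretely} means that for each entourage $E$ there is an entourage $F$ such that the elements $g$ with $(y,gy)\in F$ for some $y$ generate a subgroup whose elements $h$ satisfy $(y,hy)\in E$ for all $y$.

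Let $X$ be a weakly chained metric space. A \emph{generalized path} from $x$ to $y$ is a family $c=(c_\eps)_{\eps>0}$, where $c_\eps$ is an $\eps$-homotopy class of chains from $x$ to $y$ and $c_\delta\subset c_\eps$ for $\delta<\eps$. Generalized paths form a groupoid. Those starting at $\ast$ make up $\wX$, and the loops at $\ast$ make up $G=\pi_U(X)$. The identity $1\in G$ is the basepoint of $\wX$. The uniform structure of $\wX$ has the basis
\[
\wE_\eps=\{(a,b):d(\phi(a),\phi(b))<\eps\ \text{ and }\ b_\eps=a_\eps[\phi(a),\phi(b)]_\eps\}.
\]
Whether $(a,b)\in\wE_\eps$ depends only on the $\eps$-terms $a_\eps$ and $b_\eps$. The next lemma and its proof are due to LaBuz (\cite[Section 3]{La2}).

\begin{lemma}\label{labuz}
For each $\eps>0$ there is $\delta\in(0,\eps)$ such that every $\delta$-chain belongs to $c_\eps$ for some generalized path $c$.
\end{lemma}

\begin{proof}
Choose $\eps=\eps_0>\eps_1>\cdots\to0$ so that $E_{\eps_n}$ is weakly $E_{\eps_{n+1}}$-chained, and put $\delta=\eps_1$. Given a $\delta$-chain $\alpha_0$, recursively choose an $\eps_{n+2}$-chain $\alpha_{n+1}$ that is $\eps_n$-homotopic to the $\eps_{n+1}$-chain $\alpha_n$. The classes $[\alpha_n]_{\eps_n}$ are nested and determine $c$.
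\end{proof}

\begin{proof}[Proof of Theorem \ref{UU}]
Let $\eps$ be arbitrary and take $\delta$ from Lemma \ref{labuz}. For each $\delta$-chain $\alpha=\{\ast=x_0,\dots,x_n\}$ choose $\sigma(\alpha)\in\wX$ with $\eps$-term $[\alpha]_\eps$. Make the choice depend only on $[\alpha]_\eps$, with $\sigma(\{\ast\})=1$. Writing $\alpha^i=\{x_0,\dots,x_i\}$, we get an $\wE_\eps$-chain
\[
L(\alpha)=\{\sigma(\alpha^0),\dots,\sigma(\alpha^n)\}
\]
that starts at $1$ and projects to $\alpha$. (This imitates the lifting of chains to $X_E$ in \cite{BP}.)

\emph{The map $\phi$ is a generalized regular covering map.} Since $X$ is chain connected, every pair in $E_\delta$ is the last link of some such $\alpha$. Hence $\phi$ is onto and $E_\delta\subset\phi(\wE_\eps)\subset E_\eps$. The group $G$ acts freely on $\wX$ by left multiplication, preserves each $\wE_\eps$, and has the fibers of $\phi$ as orbits. So the action is isomorphic and $X=\wX/G$ as a uniform space. For any $a\in\wX$ and $g\in G$,
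\[
(a,ga)\in\wE_\eps\iff g_\eps a_\eps=a_\eps\iff g_\eps\text{ is trivial}.
\]
The last condition defines a normal subgroup that does not depend on $a$, so the action is prodiscrete. It also follows that uniform convergence gives $G$ the inverse limit uniformity of the discrete groups $\pi_\eps(X)$, which is complete.

\emph{The space $\wX$ is chain connected.} Given $a\in\wX$, take $\alpha\in a_\delta$. Then $\sigma(\alpha)$ and $a$ have the same $\eps$-term, so appending $a$ to $L(\alpha)$ gives an $\wE_\eps$-chain from $1$ to $a$.

\emph{Every $\wE_\delta$-loop $A=\{a_0,\dots,a_n\}$ at $1$ is $\wE_\eps$-homotopic to $\{1\}$.} Let $\alpha=\phi(A)$. By induction on $i$, $\alpha^i\in(a_i)_\delta$; in particular $\alpha$ is $\delta$-homotopic to $\{\ast\}$. The points $a_i$ and $\sigma(\alpha^i)$ have the same $\eps$-term, and coincide for $i=0,n$. Inserting $\sigma(\alpha^i)$ next to $a_i$ and deleting $a_i$, for each $0<i<n$ in turn, is therefore an $\wE_\eps$-homotopy from $A$ to $L(\alpha)$. A basic move on a $\delta$-chain adds or removes one initial segment and preserves the classes of the others, so it changes $L$ by a basic move. Thus $L(\alpha)$ is $\wE_\eps$-homotopic to $L(\{\ast\})=\{1\}$.

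We have shown that the bonding map $\pi_{\wE_\delta}(\wX)\to\pi_{\wE_\eps}(\wX)$ is trivial. As $\eps$ was arbitrary, the system $\{\pi_E(\wX)\}$ has trivial limit $\pi_U(\wX)$ and is Mittag-Leffler. By Proposition \ref{ML}, $\wX$ is weakly chained.
\end{proof}

\begin{remark}
\upshape The group $G$ contains every uniform homeomorphism $h$ of $\wX$ with $\phi h=\phi$. To see this, write $h(a)=g(a)a$ with $g(a)\in G$. If $(a,b)$ and $(h(a),h(b))$ both lie in $\wE_\eps$, then $g(a)_\eps=g(b)_\eps$. Since $h$ is uniformly continuous and $\wX$ is chain connected, $g$ is constant.
\end{remark}

\end{document}
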